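\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lr}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\DDer}{\operatorname{\mathbb{D}er}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tl}{\operatorname{tl}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\T}{\mathsf{T}}

\title{Exotic bisymplectic algebras and the global Darboux problem}
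\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we prove that Kontsevich's noncommutative Darboux theorem has no global counterpart. The $2$-form $dy\,dx+dt\,dz+d(zt)\,d(xyx)$ is bisymplectic on the free algebra $\kk\langle x,y,z,t\rangle$, but no automorphism makes it constant, even after adding standard pairs of variables. Moreover, it induces a nonstandard symplectic structure on every representation scheme. More generally, let $Q$ be a connected quiver that has at least two arrows and is not a tree. We show that the path algebra of its double carries families of pairwise nonisomorphic bisymplectic forms of arbitrarily large dimension. We also prove that the isomorphism problem for bisymplectic forms on a free algebra of even rank at least $30$ is undecidable. As applications, we obtain exotic symplectic wheelgebras, and moduli of one-relator $2$-Calabi--Yau algebras.
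\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{Local and global normal forms.}
Symplectic manifolds of the same dimension are locally isomorphic by Darboux's theorem. Globally they can differ even on $\mathbb{R}^{2n}$, as M.~Gromov discovered in \cite{Gr}. Noncommutative symplectic geometry began with the analogue of the first statement. M.~Kontsevich \cite{Ko} proved that a symplectic form on a \emph{completed} free algebra can be made constant by a continuous automorphism (see also \cite{Gi}, Thm.~6.2).

The theory has since become a global one. W.~Crawley-Boevey, P.~Etingof and V.~Ginzburg \cite{CBEG} introduced bisymplectic algebras, and M.~Van den Bergh \cite{VdB} related them to double Poisson brackets. More recently, D.~Fern\'andez and E.~Herscovich \cite{FH} showed that smooth bisymplectic algebras give symplectic objects in the wheeled geometry of \cite{GS}. In agreement with the Kontsevich--Rosenberg principle \cite{KR}, all these structures descend to representation schemes. The model example throughout is the cotangent algebra $T^*B$ of a smooth algebra $B$, and in particular the path algebra $\kk\bar Q$ of a double quiver, with its canonical form.

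This leads to the \emph{global Darboux problem}: is the canonical form the only bisymplectic form on a free algebra, or on $\kk\bar Q$, up to automorphism? There are reasons to expect so. The de Rham complex of these algebras is acyclic, so there is no cohomological invariant. Nondegeneracy is a very restrictive condition, since it must hold on all representation schemes at once. The similar condition on endomorphisms does force them to be automorphisms, by the Jacobian theorem for free algebras \cite{DL,Sc}. In fact, the survey \cite{Ta} asserts without proof, after its Thm.~21, that the constant forms are the only symplectic forms on a free algebra.\\

\noindent\textbf{Exotic bisymplectic forms.}
We answer the problem in the negative. The simplest counterexample is the form
\begin{equation}\label{eq:first}
dy\,dx+dt\,dz+d(zt)\,d(xyx)\qquad\text{on }\kk\langle x,y,z,t\rangle .
\end{equation}
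It belongs to a family of bisymplectic forms $\omega_P$, indexed by polynomials $P$ in one variable. We define this family on $\kk\bar Q$ for every connected quiver $Q$ that has at least two arrows and is not a tree. This covers all free algebras of even rank at least $4$.

Our first main result, Theorem \ref{thm:exotic}, states that $(\kk\bar Q,\omega_P)$ is not isomorphic to the cotangent algebra of any smooth algebra if $P$ is nonconstant. The failure is visible on the representation scheme of every dimension vector $(N,\dots,N)$, even after forgetting the group action. It also survives the addition of any number of standard pairs of variables. Theorem \ref{thm:moduli} shows that the forms $\omega_P$ have arbitrarily many moduli. The corresponding symplectic wheelgebras are exotic as well (Corollary \ref{cor:wheel}).\\

\noindent\textbf{The isomorphism problem.}
One might still hope for a classification that replaces the Darboux normal form. Our second main result, Theorem \ref{thm:undecidable}, excludes an effective one. On each free algebra of even rank at least $30$ we give an explicit bisymplectic form that no algorithm can recognize up to isomorphism. The proof takes place in the free algebra itself, and it reduces the word problem for monoids to this recognition problem.\\

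\noindent\textbf{Calabi--Yau algebras of dimension two.}
The quotient of a free algebra by $\sum_i[x_i,y_i]$ is the additive analogue of the group algebra of a closed orientable surface. Surface groups are the only Poincar\'e duality groups of dimension two \cite{EM,EL}. Similarly, the $2$-Calabi--Yau algebras with a path grading are preprojective algebras \cite{Bo}. Theorem \ref{thm:cy} shows that this rigidity disappears without the grading. For instance,
\[
\kk\langle x,y,z,t\rangle\big/\big([x,y]+[z,t]+[xyx,zt]\big)
\]
is $2$-Calabi--Yau and is not isomorphic to $\kk\langle x,y,z,t\rangle/([x,y]+[z,t])$. Such one-relator algebras occur in families of arbitrarily large dimension.\\

\noindent\textbf{The method, and its relation to earlier work.}
We modify a symplectic form by adding an exact form, as in the gauge transformations of \cite{SW}. In commutative geometry, adding $dg\wedge df$ preserves nondegeneracy as soon as $\{f,g\}=0$. This is insufficient in the noncommutative setting, because the double bracket of an element with itself need not vanish. The key point is that $f=xyx$ satisfies $\lr{f,f}=0$ although its Hamiltonian flow is incomplete. The first property makes the new form nondegenerate, and the second makes it exotic.

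To distinguish forms we compare degrees. This technique is well known in commutative Poisson algebra (see \cite{HTWZ,GZ} for Poisson valuations, and \cite{GL,MO} for related obstructions). We claim no novelty for it, for the purely commutative consequences of our examples, or for the elementary encoding in Lemma \ref{lem:encode}. The passage from a bisymplectic form to a self-dual resolution follows \cite{CBEG} (see also \cite{BCS}).

Our results have three limits. We do not treat trees or the quiver with a single loop. Our examples become standard after inverting one arrow, so they leave the birational Darboux problem open. Finally, the unrecognizable form of Theorem \ref{thm:undecidable} is itself exotic, and we do not know whether the canonical form can be recognized.\\

\noindent\textbf{Layout of the article.}
Section \ref{sec:prelim} fixes conventions and contains no new results. Section \ref{sec:twist} constructs the forms and computes their brackets. Section \ref{sec:exotic} proves that they are exotic and have moduli. Section \ref{sec:undecidable} treats the isomorphism problem, and Section \ref{sec:cy} the Calabi--Yau quotients. The appendix lists the notation.

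\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We work over a field $\kk$ of characteristic zero, and write $\otimes=\otimes_\kk$. Algebras are associative and unitary. The degree $\deg u$ of a nonzero element of a graded space is the degree of its top homogeneous component, and $\deg 0=-\infty$. Polynomial rings and free algebras carry the total degree, unless another grading is specified.

\subsection{Bisymplectic algebras}

We follow \cite{CBEG} and \cite{VdB} (see also \cite{FH}, \S6.1). Let $S=\bigoplus_{i\in I}\kk e_i$ be a finite product of copies of $\kk$, and let $A$ be an algebra containing $S$. The bimodule $\Omega^1_\nc A$ of $1$-forms, the Karoubi--de Rham complex $\DR^\bullet A$, and the bimodule $\DDer A$ of double derivations $\Theta:A\to A\otimes A$ are all taken relative to $S$. We write $\Theta(c)=\Theta'(c)\otimes\Theta''(c)$. The Leibniz rule refers to the outer bimodule structure of $A\otimes A$, whereas $\DDer A$ is a bimodule through
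\[
(b_1\Theta b_2)(c)=\Theta'(c)b_2\otimes b_1\Theta''(c).
\]
Reduced contraction associates with $\omega\in\DR^2A$ a morphism of bimodules $\iota(\omega):\DDer A\to\Omega^1_\nc A$, which depends linearly on $\omega$. We will only need the formula
\begin{equation}\label{eq:iota}
\iota(dg\,df)(\Theta)=\Theta''(g)\,df\,\Theta'(g)-\Theta''(f)\,dg\,\Theta'(f).
\end{equation}

A closed form $\omega$ is \textbf{bisymplectic} if $\iota(\omega)$ is bijective. In this case we set $H_c=\iota(\omega)^{-1}(dc)$ and $\lr{c,c'}=H_c(c')$. The map $c\mapsto H_c$ is a derivation. An \textbf{isomorphism} of bisymplectic algebras is an isomorphism of algebras that preserves $S$ and takes one form to the other. It intertwines the double brackets.

If $B$ is smooth, its \textbf{cotangent algebra} $T^*B=T_B(\DDer B)$ has a canonical bisymplectic form (\cite{CBEG}, Thm.~5.1.1). This form is homogeneous of degree $1$ for the tensor grading.

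\subsection{Quivers and representation schemes}

Let $Q$ be a finite quiver with vertex set $I$. Its double $\bar Q$ has an additional reversed arrow $c^*$ for each $c\in Q$. We put $c^{**}=c$, and $\epsilon(c)=1=-\epsilon(c^*)$ for $c\in Q$. Paths are written from left to right, so $c=e_{\tl(c)}\,c\,e_{\hd(c)}$.

Let $A=\kk\bar Q$. For $c\in\bar Q$, the double derivation $\partial_c$ sends $c$ to $e_{\tl(c)}\otimes e_{\hd(c)}$ and kills the other arrows. The canonical form of $A=T^*\kk Q$ and its Hamiltonian double derivations are
\begin{equation}\label{eq:can}
\omega_\can=\sum_{c\in Q}dc^*\,dc,\qquad H_c=\epsilon(c)\,\partial_{c^*}\quad(c\in\bar Q).
\end{equation}

For $N\geq1$, let $\OO_N$ be the coordinate ring of the scheme of representations of $A$ with dimension $N$ at every vertex. It is the polynomial ring on the entries of one $N\times N$ matrix for each arrow, and we denote the matrix by the same letter as the arrow. A form $\omega\in\DR^2A$ induces a $2$-form $\tr\omega$ on $\OO_N$, with $\tr(dg\,df)=\sum_{i,j}dg_{ij}\wedge df_{ji}$. If $\omega$ is bisymplectic, then $\tr\omega$ is symplectic (\cite{CBEG}, Thm.~6.4.3). An isomorphism of bisymplectic algebras induces a symplectic isomorphism on $\OO_N$ for every $N$.

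We fix signs by requiring that the bracket $\{\,,\}_0$ of $\tr\omega_\can$ satisfy $\{c_{ij},c^*_{lm}\}_0=\epsilon(c)\delta_{im}\delta_{jl}$. Brackets with a matrix are taken entrywise.

\subsection{The degree of a Poisson bracket}

Let $\OO$ be an $\NN_0$-graded commutative domain. We say that a Poisson bracket on $\OO$ has \textbf{degree at most} $\delta$ if $\deg\{u,v\}\leq\deg u+\deg v+\delta$ for all $u,v$. The additivity of the degree gives the following result.

\begin{fact}\label{fact:degree}
If the bracket has degree at most $\delta$ and $\{u,v\}=uvw\neq0$, then $0\leq\deg w\leq\delta$. In particular, there is no such triple if $\delta<0$.
\end{fact}

\section{Twisting bisymplectic forms}\label{sec:twist}

\subsection{The twisting lemma}

\begin{lemma}\label{lem:twist}
Let $(A,\omega)$ be a bisymplectic algebra, and let $f,g\in A$ satisfy
\[
H_f(f)=H_f(g)=H_g(f)=0.
\]
Put $\T=\iota(\omega)^{-1}\circ\iota(dg\,df)$. Then $\T(H_f)=0$ and $\T^3=0$. If moreover $H_g(g)=0$, then $\T^2=0$. The form $\omega+dg\,df$ is bisymplectic, and its Hamiltonian double derivations are $(1-\T+\T^2)H_c$.
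\end{lemma}

\begin{proof}
By \eqref{eq:iota}, the bimodule endomorphism $\T$ of $\DDer A$ is given by
\begin{equation}\label{eq:T}
\T(\Theta)=\Theta''(g)\,H_f\,\Theta'(g)-\Theta''(f)\,H_g\,\Theta'(f).
\end{equation}
Its image lies in $AH_fA+AH_gA$. The hypotheses give $\T(H_f)=0$ and $\T(H_g)\in AH_fA$, with $\T(H_g)=0$ if $H_g(g)=0$. This proves the claims on the powers of $\T$. Hence $\iota(\omega+dg\,df)=\iota(\omega)\circ(1+\T)$ has inverse $(1-\T+\T^2)\circ\iota(\omega)^{-1}$. Finally, $dg\,df$ is closed.
\end{proof}

From now on $A=\kk\bar Q$, and $H_c$ refers to $\omega_\can$. Fix an arrow $a\in Q$. Let $A'\subseteq A$ be the subalgebra generated by $S$ and the arrows other than $a$ and $a^*$, and set
\[
f=aa^*a.
\]

\begin{proposition}\label{prop:twist}
We have $H_f(a)=-a\otimes a$ and $H_f(f)=0$. For every $g\in e_{\hd(a)}A'e_{\tl(a)}$, the form $\omega_\can+dg\,df$ is bisymplectic.
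\end{proposition}

\begin{proof}
From \eqref{eq:can} we get $H_f=\partial_{a^*}\,a^*a-a\,\partial_a\,a+aa^*\,\partial_{a^*}$. Thus
\[
H_f(a)=-a\otimes a,\qquad H_f(a^*)=a^*a\otimes e_{\tl(a)}+e_{\hd(a)}\otimes aa^*,
\]
and $H_f$ vanishes on $A'$. The Leibniz rule now gives
\[
H_f(f)=-a\otimes f+(f\otimes a+a\otimes f)-f\otimes a=0.
\]
The double derivation $H_g$ lies in the subbimodule generated by the $\partial_c$ with $c\neq a,a^*$, so $H_g(f)=0$. Therefore Lemma \ref{lem:twist} applies.
\end{proof}

\begin{remark}
The element $aa^*$ cannot replace $f$ in this argument. For a loop $a$, its double bracket with itself is $aa^*\otimes1-1\otimes aa^*$. Geometrically, $-f$ is the momentum conjugate to $a^{-1}$, as the next proof shows. Its flow translates $a^{-1}$, and so it sends $a$ to infinity in finite time.
\end{remark}

\subsection{The induced brackets}

\begin{proposition}\label{prop:brackets}
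Let $\{\,,\}$ be the bracket on $\OO_N$ induced by the form $\omega_\can+dg\,df$ of Proposition \ref{prop:twist}.
\begin{enumerate}[label=(\arabic*)]
\item If $v\in\OO_N$ does not depend on $a$ or $a^*$, then $\{a,v\}=a\,\{g,v\}_0\,a$.
\item If $N=1$, then for all $u,v\in\OO_1$,
\begin{equation}\label{eq:bracket}
\{u,v\}=\{u,v\}_0+D(u)E(v)-D(v)E(u),
\end{equation}
where $D=a^2\frac{\partial}{\partial a}-2aa^*\frac{\partial}{\partial a^*}$ and $E=\{g,-\}_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to work on the dense open set $\det a\neq0$. There $da=-a\,d(a^{-1})\,a$, so $\tr(a^*da)=-\tr(f\,d(a^{-1}))$. Differentiating, we obtain $\tr(da^*\wedge da)=\tr(d(a^{-1})\wedge df)$. Setting $U=a^{-1}+g$, it follows that
\[
\tr(\omega_\can+dg\,df)=\tr(dU\wedge df)+\sum_{c\in Q\setminus\{a\}}\tr(dc^*\wedge dc).
\]
Since $a^{-1}=U-g$ and $a^*=a^{-1}fa^{-1}$, the entries of $f$, $U$ and the remaining arrows are Darboux coordinates. In particular, $\{\,,\}$ and $\{\,,\}_0$ agree on functions of the remaining arrows. For such a function $v$ we have $\{f,v\}=\{U,v\}=0$. Hence $\{a^{-1},v\}=-\{g,v\}_0$, which proves (1).

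If $N=1$, we also get $\{a^*,v\}=\{fa^{-2},v\}=-2aa^*\{g,v\}_0$. Moreover, $\{f,a^{-1}\}=\{f,U\}=1$ does not depend on $g$, so $\{a,a^*\}=1$. Thus \eqref{eq:bracket} holds on generators, and both of its sides are biderivations.
\end{proof}

\section{The failure of the global Darboux theorem}\label{sec:exotic}

\subsection{Exotic forms on path algebras}

In this section $Q$ is connected, has at least two arrows, and is not a tree. Choose an arrow $a\in Q$ that lies on a cycle of the underlying graph. We choose a path $\gamma$ and an arrow $b$ of $\bar Q$ as follows.
\begin{itemize}
\item If $a$ is not a loop, then $\gamma$ is a path from $\hd(a)$ to $\tl(a)$ that avoids $a$ and $a^*$ and visits no vertex twice, and $b$ is its first arrow.
\item If $a$ is a loop, then $\gamma=e_{\hd(a)}$, and $b\neq a,a^*$ is any arrow starting at $\hd(a)$.
\end{itemize}
In both cases $b^*$ does not occur in $\gamma$. Given $P\in\kk[s]$, Proposition \ref{prop:twist} shows that
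\begin{equation}\label{eq:omegaP}
\omega_P=\omega_\can+d\big(P(bb^*)\gamma\big)\,d(aa^*a)
\end{equation}
is bisymplectic.

\begin{example}\label{ex:free}
If $Q$ has one vertex and $n\geq2$ loops, then $\kk\bar Q$ is the free algebra
\[
A_n=\kk\langle x,y,z,t,u_1,v_1,\dots,u_{n-2},v_{n-2}\rangle,
\]
with $y=x^*$, $t=z^*$ and $v_i=u_i^*$. Taking $a=x$ and $b=z$ gives $\omega_P=\omega_\can+d(P(zt))\,d(xyx)$. The form \eqref{eq:first} is the case $n=2$, $P=s$.
\end{example}

\begin{theorem}\label{thm:exotic}
Let $P\in\kk[s]$ be nonconstant.
\begin{enumerate}[label=(\arabic*)]
\item For every $N\geq1$, there is no injective Poisson morphism from $(\OO_N,\tr\omega_P)$ to an $\NN_0$-graded Poisson domain whose bracket has negative degree. In particular, $(\OO_N,\tr\omega_P)$ is not the cotangent bundle of a smooth affine variety.
\item The bisymplectic algebra $(\kk\bar Q,\omega_P)$ is not isomorphic to $T^*B$ for any smooth algebra $B$. In particular, $\omega_P$ is not isomorphic to $\omega_\can$.
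\end{enumerate}
\end{theorem}

\begin{proof}
Let $g=P(bb^*)\gamma$. We have $\{b^*,\det b\}_0=-\epsilon(b)\det(b)\,b^{-1}$, and the other arrows commute with $\det b$ for $\{\,,\}_0$. Hence $\{bb^*,\det b\}_0$ is the scalar matrix $-\epsilon(b)\det b$. Since $b^*$ does not occur in $\gamma$, we get
\[
\{g,\det b\}_0=-\epsilon(b)\det(b)\,P'(bb^*)\gamma .
\]
Now $\{\det a,v\}=\det(a)\tr(a^{-1}\{a,v\})$, so Proposition \ref{prop:brackets}(1) yields
\begin{equation}\label{eq:key}
\{\det a,\det b\}=-\epsilon(b)\,\det(a)\det(b)\,\tr\big(a\,P'(bb^*)\gamma\big).
\end{equation}
The right side is nonzero, as one sees by restricting to scalar matrices. An injective Poisson morphism preserves this identity and its nonvanishing, so (1) follows from Fact \ref{fact:degree}.

An isomorphism with $T^*B$ would give an $\NN_0$-grading of $\kk\bar Q$, with $S$ in degree $0$, for which $\omega_P$ is homogeneous of degree $1$. For the induced grading of $\OO_1$, the bracket would have degree $-1$. This contradicts (1).
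\end{proof}

\begin{remark}
For $\lambda\neq0$, the substitution $(a,a^*)\mapsto(\lambda a,\lambda^{-1}a^*)$ takes $\omega_P$ to $\omega_{\lambda P}$. Hence the line $\{\omega_{\lambda P}:\lambda\in\kk\}$ consists of exact bisymplectic forms, and it contains exactly two isomorphism classes. Thus Moser's stability theorem also fails in this setting.
\end{remark}

\subsection{Moduli}

For $d\geq2$, let $\mathcal{R}_d$ be the set of polynomials
\[
R=s^d+s^{d-1}+r_{d-2}s^{d-2}+\dots+r_0\in\kk[s]
\]
such that $r_0\neq0$ and $RR'$ has no multiple root. It is a nonempty Zariski open subset of $\kk^{d-1}$, since over $\bar\kk$ a generic monic polynomial can be brought to this form by rescaling $s$. Put $\mathcal{R}=\bigcup_{d\geq2}\mathcal{R}_d$.

\begin{theorem}\label{thm:moduli}
The forms $\omega_{R^3}$, for $R\in\mathcal{R}$, are pairwise nonisomorphic. More precisely, let $R_1,R_2\in\mathcal{R}$. If an automorphism of $\OO_1$ takes $\tr\omega_{R_1^3}$ to a scalar multiple of $\tr\omega_{R_2^3}$, then $R_1=R_2$.
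\end{theorem}

\begin{proof}
We may assume that $\kk$ is algebraically closed. Let $\varphi$ be the automorphism, and let $d_i=\deg R_i$. After replacing $\varphi$ by its inverse if necessary, we may assume that $d_1\geq d_2$. Write $\ell$ for the length of $\gamma$, and put
\[
X=\varphi(a),\qquad Y=\varphi(b),\qquad Z=\varphi(b^*),\qquad \Gamma=\varphi(\gamma).
\]
Let $\{\,,\}$ be the bracket of $\tr\omega_{R_2^3}$. Applying $\varphi$ to \eqref{eq:key} for $N=1$ and $P=R_1^3$, we obtain
\begin{equation}\label{eq:image}
\{X,Y\}=\kappa\,XY\cdot X\,\Gamma\,R_1(YZ)^2R_1'(YZ)
\end{equation}
for some $\kappa\in\kk^\times$.

We first bound the degrees. In \eqref{eq:bracket} we have $g=R_2(bb^*)^3\gamma$. The derivation $D$ raises the degree by $1$, and $E$ raises it by at most $6d_2+\ell-2$. So the bracket has degree at most $6d_2+\ell-1$. Fact \ref{fact:degree} gives
\[
\deg X+\deg\Gamma+(3d_1-1)(\deg Y+\deg Z)\leq6d_2+\ell-1 .
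\]
The image of each arrow under $\varphi$ has degree at least $1$, so the left side is at least $6d_1+\ell-1$. Therefore $d_1=d_2$, the elements $X$, $Y$, $Z$ have degree $1$, and $\Gamma$ is a product of $\ell$ factors of degree $1$.

Next, $\{X,Y\}_0$ is a constant $\kappa_0$. The image of $D$ lies in the ideal $(a)$, and that of $E$ lies in $(R_2(bb^*)^2)$. Hence \eqref{eq:bracket} reads
\[
\{X,Y\}=\kappa_0+a\,R_2(bb^*)^2\,C
\]
for some $C\in\OO_1$. Suppose that $\kappa_0\neq0$. Then \eqref{eq:image} shows that $X$ and $Y$ are units modulo $a$. Having degree $1$, they both lie in $\kk+\kk a$, which contradicts their algebraic independence. Thus $\kappa_0=0$, and $R_2(bb^*)^2$ divides the right side of \eqref{eq:image}.

Finally, we compare irreducible factors. For $r\neq0$, the polynomials $bb^*-r$ and $YZ-r$ are irreducible of degree $2$. Since $R_1R_1'$ has no multiple root, the irreducible quadratic factors that occur at least twice in the right side of \eqref{eq:image} are exactly the $YZ-r$ with $R_1(r)=0$. There are $d_1$ of them, and $R_2(bb^*)$ is a product of $d_2=d_1$ distinct irreducible quadratic factors. It follows that $R_1(YZ)=\lambda R_2(bb^*)$ for some $\lambda\in\kk^\times$, and that $YZ=\mu\,bb^*+\nu$ for some $\mu\in\kk^\times$ and $\nu\in\kk$. As $YZ$ is reducible, $\nu=0$. Hence $R_1(\mu s)=\lambda R_2(s)$. The two top coefficients give $\mu^{d_1}=\lambda=\mu^{d_1-1}$, so $\mu=\lambda=1$.
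\end{proof}

\subsection{Stabilization and symplectic wheelgebras}

Adding a loop to $Q$ does not affect the choice of $a$, $b$ and $\gamma$. Applying the two theorems to the enlarged quiver, we get the following result.

\begin{corollary}\label{cor:stable}
For $n\geq2$, the forms $\omega_\can$ and $\omega_{R^3}$, $R\in\mathcal{R}$, on the free algebra $A_n$ remain pairwise nonisomorphic after taking the free product with any finite number of copies of $(\kk\langle u,v\rangle,dv\,du)$. Likewise, $\omega_P$ never becomes isomorphic to the canonical form if $P$ is nonconstant.
\end{corollary}

By \cite{FH}, Thm.~6.17, a bisymplectic form on a smooth algebra $A$ is a wheelsymplectic form on the Fock wheelgebra $\Fock(A)$. Automorphisms of $\Fock(A)$ may involve traces, so they are more numerous than those of $A$. Nevertheless, they do not identify our forms.

\begin{corollary}\label{cor:wheel}
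Let $n\geq2$. The symplectic wheelgebra $(\Fock(A_n),\omega_P)$ is not isomorphic to $(\Fock(A_n),\omega_\can)$ if $P$ is nonconstant. The symplectic wheelgebras $(\Fock(A_n),\omega_{R^3})$, $R\in\mathcal{R}$, are pairwise nonisomorphic.
\end{corollary}

\begin{proof}
For a commutative algebra $C$, let $\mathcal{E}(C)$ be the commutative wheelgebra equal to $C$ in every weight, with trivial group actions and identity contractions. By \cite{FH}, Thm.~5.8, the morphisms $\Fock(A_n)\to\mathcal{E}(C)$ correspond to the not necessarily unitary algebra morphisms $A_n\to C$. This functor of $C$ is represented by the disjoint union of $\operatorname{Spec}\OO_1$ and a point. An automorphism $\Phi$ of $\Fock(A_n)$ therefore induces an automorphism $\varphi$ of $\OO_1$ such that $\mathrm{ev}\circ\Phi=\mathcal{E}(\varphi)\circ\mathrm{ev}$, where $\mathrm{ev}:\Fock(A_n)\to\mathcal{E}(\OO_1)$ is the canonical morphism.

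The dg wheelgebra of forms of $\Fock(A_n)$ is $\Fock(\Omega^\bullet_\nc A_n)$, and it is generated by $\Fock(A_n)$ and its differentials (\cite{FH}, Lemma 6.12 and \S4.7.2). The projection $\Omega^\bullet_\nc A_n\to\Omega^\bullet_{\OO_1}$ extends $\mathrm{ev}$ to a morphism of dg wheelgebras, which sends $\omega\in\DR^2A_n$ to $\tr\omega$. The identity $\mathrm{ev}\circ\Phi=\mathcal{E}(\varphi)\circ\mathrm{ev}$ holds on generators, and hence on all forms. So $\Phi(\omega)=\omega'$ implies $\varphi(\tr\omega)=\tr\omega'$. We conclude by Theorems \ref{thm:exotic} and \ref{thm:moduli}.
\end{proof}

\section{The isomorphism problem}\label{sec:undecidable}

\subsection{A form that detects coordinates}

Let $n\geq3$, and let $B=\kk\langle u_1,\dots,u_{n-2}\rangle\subseteq A_n$. For $G\in B$, Proposition \ref{prop:twist} shows that
\[
\omega^G=\omega_\can+d(G\,ztz)\,d(xyx)
\]
is bisymplectic. We call an automorphism of $B$ \textbf{elementary} if it sends one generator $u_i$ to $u_i+h$, with $h$ independent of $u_i$, and fixes the others.

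\begin{proposition}\label{prop:coordinate}
Let $G\in B$ be nonconstant.
\begin{enumerate}[label=(\arabic*)]
\item If $G=\psi(u_1)$ for a product $\psi$ of elementary automorphisms, then $\omega^G\cong\omega^{u_1}$.
\item If $\omega^G\cong\omega^{u_1}$, then for every $A_n$-bimodule $M$ and every $m\in M$ there is a derivation $A_n\to M$ that sends $G$ to $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider an elementary automorphism $u_i\mapsto u_i+h$. In $\DR^1A_n$ we can write $v_i\,dh=\sum_{j\neq i}h_j\,du_j$, where the $h_j$ involve only $v_i$ and the $u_l$ with $l\neq i$. Extend the automorphism to $A_n$ by $v_j\mapsto v_j-h_j$ for $j\neq i$, fixing $x,y,z,t,v_i$. The extension is invertible. It preserves $\sum_jv_j\,du_j\in\DR^1A_n$, and hence $\omega_\can$. A product of such extensions takes $\omega^{u_1}$ to $\omega^{\psi(u_1)}$.

(2) We first compute one double bracket of $\omega^G$. Put $f=xyx$ and $g=Gztz$. Since $H_z=\partial_t$ and $\partial_t(g)=Gz\otimes z$, formula \eqref{eq:T} gives $\T(H_z)=z\,H_f\,Gz$, so $\T^2(H_z)=0$. Using Lemma \ref{lem:twist} and $H_f(x)=-x\otimes x$, we obtain
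\begin{equation}\label{eq:zx}
\lr{z,x}_{\omega^G}=(\partial_t-z\,H_f\,Gz)(x)=xGz\otimes zx .
\end{equation}

Next we bound the double bracket of $\omega^{u_1}$. Here $g=u_1ztz$, and $H_g=\partial_{v_1}\,ztz+u_1H_{ztz}$ kills both $u_1$ and $ztz$, by Proposition \ref{prop:twist} for the arrow $z$. Thus $H_g(g)=0$ and $\T^2=0$. Grade forms by the total degree in the generators and their differentials, and grade double derivations by the amount by which they raise the degree. The forms $\omega_\can$ and $dg\,df$ are homogeneous of degrees $2$ and $7$, so $\T$ is homogeneous of degree $5$. Since $H_c$ has degree at most $\deg c-2$, Lemma \ref{lem:twist} gives
\begin{equation}\label{eq:bound}
\deg\lr{c,c'}_{\omega^{u_1}}\leq\deg c+\deg c'+3\qquad\text{for all }c,c'\in A_n .
\end{equation}

Let $\varphi$ be an automorphism of $A_n$ that takes $\omega^G$ to $\omega^{u_1}$. Apply $\varphi\otimes\varphi$ to \eqref{eq:zx}. The degree is additive in a free algebra, so \eqref{eq:bound} yields
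\[
2\deg\varphi(x)+2\deg\varphi(z)+\deg\varphi(G)\leq\deg\varphi(x)+\deg\varphi(z)+3 .
\]
The three elements are nonconstant, and therefore $\deg\varphi(G)=1$. Thus $G$ is a nonconstant affine-linear combination of the images of the generators under $\varphi^{-1}$. These images generate $A_n$ freely, so a derivation can be prescribed arbitrarily on them.
\end{proof}

\subsection{Encoding the word problem}

Let $F=\kk\langle\sigma_1,\dots,\sigma_4\rangle$, let $r_1,\dots,r_4\in F$, and set $\Lambda=F/(r_1,\dots,r_4)$. Assume that $n\geq15$. We rename the generators $u_1,\dots,u_{13}$ of $B$ as
\[
\zeta_0,\quad \zeta_1,\dots,\zeta_4,\quad \xi_1,\dots,\xi_4,\quad \sigma_1,\dots,\sigma_4,
\]
in this order, and we define the nonconstant element
\[
G=\sum_{i=1}^4[\sigma_i,\xi_i]+\sum_{j=1}^4r_j\zeta_j\in B .
\]

\begin{lemma}\label{lem:encode}
We have $\omega^G\cong\omega^{u_1}$ if and only if $\Lambda=0$.
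\end{lemma}

\begin{proof}
Let $M=F\zeta_0F$, a free $F$-bimodule of rank one. The map $p\zeta_0q\mapsto qp$ identifies $M/\sum_i[\sigma_i,M]$ with $F$, and it sends $r_jM$ onto $Fr_jF$. Hence $\Lambda=0$ if and only if
\begin{equation}\label{eq:unit}
\zeta_0=\sum_i[\sigma_i,m_i]+\sum_jr_jm_j'\qquad\text{for some }m_i,m_j'\in M .
\end{equation}

Assume that \eqref{eq:unit} holds. Let $\alpha$ be the automorphism $\xi_i\mapsto\xi_i+m_i$, $\zeta_j\mapsto\zeta_j+m_j'$, and let $\beta$ be the automorphism $\zeta_0\mapsto\zeta_0+G$. Both $\alpha^{-1}$ and $\beta$ are products of elementary automorphisms. Since $\alpha(G)=G+\zeta_0=\beta(\zeta_0)$, we have $G=\alpha^{-1}\beta(u_1)$. So Proposition \ref{prop:coordinate}(1) applies.

Conversely, assume that $\omega^G\cong\omega^{u_1}$. Regard $M$ as an $A_n$-bimodule on which all generators other than the $\sigma_i$ act by zero. By Proposition \ref{prop:coordinate}(2), there is a derivation $\theta:A_n\to M$ with $\theta(G)=\zeta_0$. As the $\xi_i$ and $\zeta_j$ act by zero, $\theta(G)=\sum_i[\sigma_i,\theta(\xi_i)]+\sum_jr_j\theta(\zeta_j)$. This is \eqref{eq:unit}.
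\end{proof}

\begin{theorem}\label{thm:undecidable}
Let $n\geq15$. There is no algorithm that, given a bisymplectic form on $A_n$ with integer coefficients, decides whether it is isomorphic over $\kk$ to
\[
\omega_\can+d(u_1ztz)\,d(xyx).
\]
\end{theorem}

\begin{proof}
By a theorem of Y.~Matiyasevich \cite{Ma}, there is a monoid $\mathcal{M}$ with two generators $\sigma_1,\sigma_2$ and three defining relations whose word problem is undecidable. Let $r_1,r_2,r_3$ be the differences of the two sides of these relations. Given words $W_1,W_2$ in $\sigma_1,\sigma_2$, put
\[
r_4=\sigma_3(W_1-W_2)\sigma_4-1 .
\]
If $W_1=W_2$ in $\mathcal{M}$, then $\Lambda=0$. Otherwise, let $V$ be the direct sum of a countably infinite family of copies of the regular $\kk\mathcal{M}$-module. Both $V$ and the image of $W_1-W_2$ on $V$ have countably infinite dimension. So there are linear endomorphisms $\sigma_3,\sigma_4$ of $V$ with $\sigma_3(W_1-W_2)\sigma_4=\mathrm{id}_V$. Thus $V$ is a $\Lambda$-module, and $\Lambda\neq0$.

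By Lemma \ref{lem:encode}, $\omega^G\cong\omega^{u_1}$ if and only if $W_1=W_2$ in $\mathcal{M}$. The bisymplectic form $\omega^G$ has integer coefficients and is computable from $(W_1,W_2)$. The theorem follows.
\end{proof}

\section{One-relator Calabi--Yau algebras}\label{sec:cy}

Let $n\geq2$ and $A=A_n$. With the notation of Example \ref{ex:free}, write $\omega_P=\sum_idg_i\,df_i$, where $(f_i,g_i)$ runs over the pairs $(x,y)$, $(z,t)$, $(u_j,v_j)$ and $(xyx,P(zt))$. We set
\[
w_P=\sum_i[f_i,g_i]=[x,y]+[z,t]+\sum_j[u_j,v_j]+[xyx,P(zt)],\qquad \Pi_P=A/(w_P).
\]
Thus $\Pi_0$ is the preprojective algebra of the quiver with one vertex and $n$ loops. Recall that an algebra $\Pi$ is \textbf{$2$-Calabi--Yau} if it has a finite resolution by finitely generated projective bimodules, and $\operatorname{RHom}_{\Pi^{\mathrm e}}(\Pi,\Pi\otimes\Pi)\cong\Pi[-2]$ as complexes of bimodules.

\begin{lemma}\label{lem:resolution}
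Let $P$ be nonconstant, and write $\Pi=\Pi_P$ and $w=w_P$. Then
\begin{equation}\label{eq:resolution}
0\longrightarrow\Pi\otimes\Pi\overset{\delta_2}{\longrightarrow}\Pi\otimes_A\Omega^1_\nc A\otimes_A\Pi\overset{\delta_1}{\longrightarrow}\Pi\otimes\Pi\longrightarrow0,
\end{equation}
with $\delta_2(1\otimes1)=dw$ and $\delta_1(dc)=c\otimes1-1\otimes c$, is a free bimodule resolution of $\Pi$.
\end{lemma}

\begin{proof}
Let $J=(w)$. Since $A$ is free, the sequence
\[
0\longrightarrow J/J^2\overset{d}{\longrightarrow}\Pi\otimes_A\Omega^1_\nc A\otimes_A\Pi\longrightarrow\Pi\otimes\Pi\longrightarrow\Pi\longrightarrow0
\]
is exact (see \cite{BD}). So it suffices to prove that the $\Pi$-bimodule $J/J^2$ is free on the class of $w$.

Order words by length and then lexicographically, with $x$ as the largest letter. The leading word of $w$ is $W=xyx(zt)^{\deg P}$. It begins with its only occurrence of $xy$, and it does not end with $x$. Hence two distinct occurrences of $W$ in a word never overlap. Call a word normal if it does not contain $W$. Every word is uniquely of the form $p_0Wp_1\cdots Wp_l$, with $l\geq0$ and all $p_i$ normal. Therefore the elements $p_0wp_1\cdots wp_l$ form a basis of $A$.

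Let $J_i$ be the span of those basis elements with $l\geq i$. Expanding a product of two normal words in the basis shows that $J_iJ_j\subseteq J_{i+j}$. Thus $J_1=J$ and $J_2=J^2$. Consequently, the normal words form a basis of $\Pi$, and the elements $p_0wp_1$ form a basis of $J/J^2$.
\end{proof}

\begin{theorem}\label{thm:cy}
If $P$ is nonconstant, then $\Pi_P$ is a $2$-Calabi--Yau algebra that is not isomorphic to $\Pi_0$. The algebras $\Pi_{R^3}$, $R\in\mathcal{R}$, are pairwise nonisomorphic.
\end{theorem}

\begin{proof}
Let $\Delta\in\DDer A$ be given by $\Delta(c)=c\otimes1-1\otimes c$, and let $\tau$ be the flip of $A\otimes A$. Expanding \eqref{eq:iota} gives, for all $f,g\in A$ and $\Theta\in\DDer A$,
\[
\iota(dg\,df)(\Delta)=d[f,g],\qquad \delta_1\big(\iota(dg\,df)(\Theta)\big)=-\tau\big(\Theta([f,g])\big).
\]
Summing over the pairs $(f_i,g_i)$, we get
\begin{equation}\label{eq:selfdual}
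\iota(\omega_P)(\Delta)=dw_P,\qquad \delta_1\circ\iota(\omega_P)(\Theta)=-\tau(\Theta(w_P)).
\end{equation}
The dual of \eqref{eq:resolution} is obtained by base change to $\Pi_P$ from the maps
\[
A\otimes A\longrightarrow\DDer A\longrightarrow A\otimes A,\qquad 1\otimes1\mapsto\Delta,\quad\Theta\mapsto\Theta(w_P),
\]
where $A\otimes A$ has the inner bimodule structure. The flip identifies the inner and the outer structures. By \eqref{eq:selfdual}, the triple $(\tau,\iota(\omega_P),-\tau)$ induces an isomorphism from the dual complex to \eqref{eq:resolution}, up to a shift by $2$. Hence $\Pi_P$ is $2$-Calabi--Yau.

It remains to show that the algebra $\Pi_P$ determines $\tr\omega_P$ on $\OO=\OO_1$, up to an automorphism and a scalar. Denote by $c\mapsto\bar c$ the abelianization map $A\to\OO$. It identifies $\OO$ with the abelianization of $\Pi_P$. Endow $\OO\oplus\Omega^2_\OO$ with the associative product
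\[
(u+\alpha)\cdot(v+\beta)=uv+\tfrac12\,du\wedge dv+u\beta+v\alpha,
\]
and let $\pi:A\to\OO\oplus\Omega^2_\OO$ be the algebra morphism that sends each generator $c$ to $\bar c$. Then $\pi([f,g])=d\bar f\wedge d\bar g$ for all $f,g\in A$. In particular, $\pi(w_P)=-\tr\omega_P$, and $\pi$ maps the ideal $(w_P)$ into $\OO\cdot\tr\omega_P$.

Suppose that $\Pi_{P_1}\cong\Pi_{P_2}$, and let $\varphi$ be the induced automorphism of $\OO$. Lift the isomorphism to an endomorphism $\psi$ of $A$, so that $\psi(w_{P_1})\in(w_{P_2})$. With $(f_i,g_i)$ the pairs attached to $P_1$, we obtain
\[
-\varphi(\tr\omega_{P_1})=\sum_id\varphi(\bar f_i)\wedge d\varphi(\bar g_i)=\pi\big(\psi(w_{P_1})\big)\in\OO\cdot\tr\omega_{P_2}.
\]
Thus $\varphi(\tr\omega_{P_1})=h\cdot\tr\omega_{P_2}$ for some $h\in\OO$. Both forms are nondegenerate, so $h$ is a unit of $\OO$, that is, a nonzero scalar. The remaining claims now follow from Theorems \ref{thm:exotic}(1) and \ref{thm:moduli}.
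\end{proof}

\appendix
\section{Glossary of notation}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Symbol}&\textbf{Meaning}&\textbf{Defined in}\\
\midrule
$\iota(\omega)$&Reduced contraction with $\omega$&\eqref{eq:iota}\\
$H_c$, $\lr{\,,}$&Hamiltonian double derivation, double bracket&\S2.2\\
$\omega_\can$&Canonical form on $\kk\bar Q$&\eqref{eq:can}\\
$\OO_N$&Functions on representations of dimension $(N,\dots,N)$&\S2.3\\
$\{\,,\}_0$&Canonical bracket on $\OO_N$&\S2.3\\
$\T$&Nilpotent operator attached to a twist&\eqref{eq:T}\\
$\omega_P$&Twisted form on $\kk\bar Q$&\eqref{eq:omegaP}\\
$A_n$&Free algebra of rank $2n$&Ex.~\ref{ex:free}\\
$\mathcal{R}$&Set of normalized parameters&\S4.2\\
$\omega^G$&Twisted form attached to $G\in B$&\S5.1\\
$w_P$, $\Pi_P$&Relator and one-relator algebra of $\omega_P$&\S6\\
\bottomrule
\end{tabular}
\end{center}

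\end{document}
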